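\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\E}{{\rm E}}
\newcommand{\SK}{{\rm SK}_1}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\aid}{\mathfrak a}
\newcommand{\rk}{{\rm rank}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Gauss decompositions of integral matrices]
{Gauss decompositions of integral matrices and a local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
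By a theorem of Sourour, a non-scalar invertible matrix over a field is
similar to a product of a lower and an upper triangular matrix, whose
diagonals are constrained only by the determinant. We prove an integral
version for large matrices that differ from every scalar matrix in rank at
least three. Over $\Z$, the only further constraint is a congruence. Over
totally imaginary fields there is also a reciprocity obstruction. We apply
this to products of unipotent matrices and of involutions.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{So}, Sourour shows that a non-scalar invertible matrix $g$ over a
field is similar to a product $lhu$. Here $l$ is lower unitriangular, $u$ is
upper unitriangular, and $h$ is any diagonal matrix given in advance with
$\det(h)=\det(g)$. We then say that $g$ has a {\it Gauss decomposition with
diagonal $h$}. Consequently $g$ is a product of two matrices with prescribed
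eigenvalues, and of two unipotent matrices if $\det(g)=1$. Ellers and Gordeev
extended the theorem to Chevalley groups, and made it the basis of their work
on the conjectures of Ore and Thompson \cite{EG}. For a version over local
rings, see \cite{AGKS}.

\medskip
Over $\Z$, the known factorizations are longer. Starting from the bounded
generation theorem of Carter and Keller \cite{CK}, Dennis and Vaserstein
\cite{DV} write every element of $\SL_n(\Z)$, for $n$ large, as a product of
six unitriangular matrices, hence of four unipotent ones; see \cite{L} and
\cite{VSS} for surveys. As far as we know, the following question has remained
open, even for $h=1$.

\medskip\noindent
{\bf Question.} {\it Which elements of $\GL_n(\Z)$ are similar over $\Z$ to a
product $lhu$ with a given diagonal $h$?}

\medskip
Such a decomposition must of course exist over $\Z_p$ for every prime $p$.
This is not always enough.

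\medskip\noindent
{\bf Example.} Let
$a=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^{12}$ and
$n\geqslant3$. The matrix $a\oplus 1_{n-2}$ has a Gauss decomposition with
diagonal $1$ over every $\Z_p$, and has none over $\Z$ (see Example
\ref{rank two}). On the other hand, $a\oplus a\oplus 1_{n-4}$ has one over
$\Z$ if $n$ is large.

\medskip
We show that for large $n$ such failures occur only very close to the scalar
matrices. More generally, let $K$ be a number field, let $S$ be a finite set
of places containing the infinite ones, and let $R$ be the ring of
$S$-integers. We call $R$ {\it totally imaginary} if all the places of $S$
are complex. For $g\in\GL_n(R)$, set
$$\delta(g)=\min_{\mu\in K}\ \rk(g-\mu).$$
The {\it level} of $g$ is the smallest ideal $\q$ such that $g$ is scalar
modulo $\q$. Let $h\in\GL_n(R)$ be diagonal. If $g$ is not scalar, then it has
a Gauss decomposition with diagonal $h$ over all the completions of $R$
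exactly when the following two conditions hold (see Theorem \ref{local}):

\medskip
(C 1) $\det(g)=\det(h)$.

\smallskip
(C 2) $g\equiv h\pmod{\q}$.

\medskip
Our main result is the following (see Theorem \ref{main}). The integer $n_0$
depends only on $[K:\Q]$.

\medskip\noindent
{\bf Theorem.} {\it Suppose that $R$ is not totally imaginary. Let
$n\geqslant n_0$, and let $g\in\GL_n(R)$ satisfy $\delta(g)\geqslant3$. Then
$g$ has a Gauss decomposition with diagonal $h$ over $R$ if and only if
{\rm (C 1)} and {\rm (C 2)} hold.}

\medskip
By the example, the number $3$ cannot be lowered. If $R$ is totally imaginary,
the class of $gh^{-1}$ in the finite group $\SK(R,\q)$ of Bass, Milnor and
Serre is a further obstruction. We prove that it is the only one under either
of two hypotheses at the primes dividing the number of roots of unity of $K$.
We do not settle the remaining totally imaginary cases, nor the case
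$\delta(g)\leqslant2$, and we give no numerical value for $n_0$.

\medskip
Here are two applications to $R=\Z$ (see \S\ref{applications}).

\medskip\noindent
{\bf Corollary.} {\it Let $n\geqslant n_0$, and let $g\in\SL_n(\Z)$ be
non-scalar modulo every prime, with $\delta(g)\geqslant3$. Then $g$ is a
product of two unipotent elements of $\SL_n(\Z)$.}

\medskip\noindent
{\bf Corollary.} {\it If $n\geqslant n_0$, every element of $\GL_n(\Z)$ is a
product of six involutions.}

\medskip
Over a field, four involutions suffice for a matrix of determinant $\pm1$, by
Gustafson, Halmos and Radjavi \cite{GHR}. Over $\Z$, Ishibashi \cite{I} gave a
bound linear in $n$. The bounds independent of $n$ that we know of start from
a factorization into unitriangular matrices, and spend several involutions on
each factor; see \cite{L} and \cite{HKSD}.

\medskip
The proof uses Sourour's elimination, which removes one row and one column at
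a time. As in \cite{DV}, one is left with a block of bounded size, to which
bounded generation applies. The difficulty is to dispose of this block without
adding any triangular factor. Each step of the elimination can be altered so
as to multiply the last block by a transvection. We choose the steps so that
the products of these transvections cover a subgroup of finite index in
$\SL_3(R)$. What remains is a congruence, and the local theory solves it.

\bigskip
\centerline{\bf Table of contents}
\medskip

\noindent 1. Pivots and chains

\noindent 2. Changing the pivots

\noindent 3. Admissible summands

\noindent 4. The local problem

\noindent 5. The obstruction

\noindent 6. Primitive values

\noindent 7. Transvections and bounded generation

\noindent 8. Construction of a chain

\noindent 9. The global problem

\noindent 10. Counter-examples

\noindent 11. Unipotent matrices and involutions

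\section{Pivots and chains}\label{pivots}

In \S\S\ref{pivots}--\ref{admissible}, $O$ is a Dedekind ring, $V$ is a free
$O$-module of rank $n$, and $g\in\GL(V)$. Stably free $O$-modules are free. If
$w$ is a vector and $b$ is a linear form, $w\otimes b$ denotes the
endomorphism $v\mapsto b(v)w$.

\begin{defn}
Let $h={\rm diag}(\epsilon_1,\dots,\epsilon_n)$ with $\epsilon_i\in O^\times$.
We say that $g$ has a {\it Gauss decomposition with diagonal $h$} if its
matrix in some basis of $V$ is $lhu$, with $l$ lower unitriangular and $u$
upper unitriangular.
\end{defn}

Multiplying the basis vectors by units does not affect this property.

\begin{defn}
Let $\epsilon\in O^\times$. A {\it pivot} of $g$ of {\it value} $\epsilon$ is
a pair $(e,\varphi)\in V\times V^*$ with $\varphi(e)=1$ and
$\varphi(ge)=\epsilon$. Set $V'={\rm Ker}(\varphi)$. The {\it row} of the
pivot is the restriction $b$ of $\varphi\circ g$ to $V'$. The {\it reduction}
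of $g$ is the automorphism $g'$ of $V'$ obtained by applying $g$ and then
projecting to $V'$ along $ge$.
\end{defn}

Explicitly, for $v\in V'$ we have
\begin{equation}\label{formula}
g'v=gv-\epsilon^{-1}b(v)\,ge,\qquad
g'^{-1}v=g^{-1}v-\varphi(g^{-1}v)\,e .
\end{equation}
With respect to $V=Oe\oplus V'$, and with $y=\epsilon^{-1}ge-e$, we have
\begin{equation}\label{block}
g=\begin{pmatrix}1&0\\ y&1\end{pmatrix}
\begin{pmatrix}\epsilon&0\\0&g'\end{pmatrix}
\begin{pmatrix}1&\epsilon^{-1}b\\0&1\end{pmatrix}.
\end{equation}

A {\it chain} of length $k$ is a sequence of pivots $(e_j,\varphi_j)$,
$1\leqslant j\leqslant k$, of the following kind: $g_0=g$, the $j$-th pair is
a pivot of $g_{j-1}$, and $g_j$ is the corresponding reduction. Thus $g_j$
acts on $V_j={\rm Ker}(\varphi_j)\subset V_{j-1}$, and the $j$-th row $b_j$ is
a linear form on $V_j$. We say that the chain {\it ends at} $V_k$, and that
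$g_k$ is its {\it last reduction}.

\begin{lemma}\label{chain}
Let $0\leqslant k\leqslant n$. Then $g$ has a Gauss decomposition with
diagonal $(\epsilon_1,\dots,\epsilon_n)$ if and only if it has a chain with
values $\epsilon_1,\dots,\epsilon_k$ whose last reduction has a Gauss
decomposition with diagonal $(\epsilon_{k+1},\dots,\epsilon_n)$.
\end{lemma}

\pf By induction we may take $k=1$. A decomposition of $g'$ gives one of $g$
by (\ref{block}). Conversely, if $g=lhu$ in some basis, the first basis vector
and the first coordinate form a pivot of value $\epsilon_1$. The reduction is
the product of the lower right blocks of $l$, $h$ and $u$. \qed

\section{Changing the pivots}

\begin{lemma}\label{move}
Let $(e,\varphi)$ be a pivot of $g$ with value $\epsilon$, row $b$ and
reduction $g'$.

\smallskip
{\rm (a)} Let $w\in V'$ with $b(w)=0$. Then $(e-\epsilon w,\varphi)$ is a
pivot of $g$ of value $\epsilon$, with reduction $g'(1+w\otimes b)$.

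\smallskip
{\rm (b)} Let $\tau\in\GL(V)$ with $(\tau-1)V\subset V'$. Then
$(\tau^{-1}e,\varphi)$ is a pivot of $g\tau$ of value $\epsilon$, with
reduction $g'\circ\tau|_{V'}$.
\end{lemma}

\pf (a) The pair is a pivot because $\varphi(w)=\varphi(gw)=0$. Its row is
still $b$, and $gw=g'w$. By (\ref{formula}), the new reduction sends $v$ to
$g'v+b(v)g'w$.

(b) We have $\varphi\circ\tau=\varphi$ and $(g\tau)(\tau^{-1}e)=ge$, so the
pair is a pivot. Its reduction sends $v\in V'$ to the projection of $g\tau v$
along $ge$, which is $g'(\tau v)$. \qed

\medskip
If $W$ is a free module and $\beta\in W^*$, consider the group of
transvections
$$T(\beta)=\{1+w\otimes\beta\ |\ w\in W,\ \beta(w)=0\}\subset\SL(W).$$

\begin{prop}\label{transfer}
Suppose that $g$ has a chain ending at $W$, with rows $b_1,\dots,b_k$ and last
reduction $a$. Let $\tau_j\in T(b_j|_W)$ for $1\leqslant j\leqslant k$. Then
$g$ has a chain with the same values, ending at $W$, whose last reduction is
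$a\tau_k\cdots\tau_1$.
\end{prop}

\pf We show by descending induction on $j$ that $g_j$ has a chain with the
given values and the given forms $\varphi_{j+1},\dots,\varphi_k$, whose last
reduction is $a\tau_k\cdots\tau_{j+1}$. For $j=k$, take the empty chain.

Suppose this holds for some $j\geqslant1$. Write $\tau_j=1+w\otimes b_j|_W$,
and let $\tau=1+w\otimes b_j\in\GL(V_j)$. The image of $\tau-1$ lies in $W$,
hence in each of $V_{j+1},\dots,V_k$. Repeated use of Lemma \ref{move} (b)
gives a chain of $g_j\tau$ with last reduction
$a\tau_k\cdots\tau_{j+1}\tau_j$. By Lemma \ref{move} (a), $g_j\tau$ is the
reduction of $g_{j-1}$ for a pivot with the same value and the same form
$\varphi_j$. This is the assertion for $j-1$. \qed

\section{Admissible summands}\label{admissible}

Fix a non-zero ideal $\q$ of $O$, possibly equal to $O$, and suppose that
$g\equiv1\pmod\q$. All pivots will have values $\equiv1\pmod\q$. Their rows
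vanish modulo $\q$, so the reductions are again $\equiv1\pmod\q$.

Let $W\neq V$ be a free direct summand of $V$, and set $M=V/W$. We identify
$M^*$ with the linear forms on $V$ that vanish on $W$. The automorphisms $g$
and $g^{-1}$ induce maps
$$Y^+,\ Y^-:W\to\q M\subset M .$$

\begin{lemma}\label{minors}
For every $i$, the $i\times i$ minors of $Y^+$ and those of $Y^-$ generate the
same ideal. In particular, $Y^+$ and $Y^-$ have the same rank.
\end{lemma}

\pf These ideals are Fitting ideals of the cokernels $V/(W+gW)$ and
$V/(W+g^{-1}W)$, and $g^{-1}$ induces an isomorphism between the two. \qed

\medskip
Denote this ideal by $I_i(g,W)$, and set
$$B(g,W)=\{\varphi\circ Y^+\ |\ \varphi\in M^*\}\subset{\rm Hom}(W,\q).$$

\begin{defn}
The summand $W$ is {\it admissible} for $g$ if $I_1(g,W)=\q$. A linear form
$\beta$ on $W$ is {\it full} if $\beta(W)=\q$.
\end{defn}

\begin{lemma}\label{step}
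Let $\varphi\in M^*$ be such that $\beta=\varphi\circ Y^+$ is full. Then
$\varphi$ is surjective. Let $x\in M$ with $\varphi(x)=1$, and let
$\epsilon\equiv1\pmod\q$ be a unit. Then $x$ lifts to a vector $e\in V$ such
that $(e,\varphi)$ is a pivot of value $\epsilon$. For this pivot we have
$W\subset V'$, and

\smallskip
{\rm (a)} the restriction of the row to $W$ is $\beta$;

\smallskip
{\rm (b)} $B(g',W)\subset B(g,W)$;

\smallskip
{\rm (c)} the map $Y'^-$ attached to $g'$ is $Y^-$ followed by the projection
of $M$ onto $M'=V'/W$ along $x$.
\end{lemma}

\pf We have $\q=\beta(W)\subset\q\,\varphi(M)$, so $\varphi$ is surjective.
Let $e_0$ be any lift of $x$. Since $\varphi(ge_0)\equiv1\pmod\q$, there is
$w\in W$ with $\beta(w)=\epsilon-\varphi(ge_0)$. Take $e=e_0+w$. Assertion (a)
holds by definition. By (\ref{formula}), the map $Y'^+$ factors through $Y^+$,
which gives (b). The second formula of (\ref{formula}) gives (c). \qed

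\medskip
By a {\it prime} we mean a non-zero prime ideal. For a prime $\p$, let $\pi$
be a generator of $\q$ locally at $\p$, and let $J_\p\subset M/\p M$ be the
image of $\pi^{-1}Y^-$. Then $W$ is admissible for $g$ if and only if
$J_\p\neq0$ for all $\p$. By Lemma \ref{step} (c), it is admissible for $g'$
if and only if, for all $\p$,
\begin{equation}\label{line}
J_\p\ \text{is not contained in the line spanned by $x$ in $M/\p M$.}
\end{equation}

\begin{lemma}\label{two lines}
Suppose that $\rk(M)\geqslant2$, that $J_\p\neq0$, and that $\varphi\in M^*$
is surjective. Then some $x\in M$ with $\varphi(x)=1$ satisfies
{\rm (\ref{line})} at $\p$.
\end{lemma}

\pf The equation $\varphi(x)=1$ has two solutions that are distinct modulo
$\p$. They span different lines, and $J_\p$ cannot lie in both. \qed

\section{The local problem}

From now on $K$ and $R$ are as in the introduction, and $R_\p$ is the
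completion of $R$ at a prime $\p$. We fix a non-scalar $g\in\GL_n(R)$ of level
$\q$, and $h={\rm diag}(\epsilon_1,\dots,\epsilon_n)$ with
$\epsilon_i\in R^\times$.

The level is generated by the off-diagonal entries of $g$ and the differences
of its diagonal entries. Hence it is non-zero, invariant under conjugation,
and compatible with completion. Nothing changes if $g$ and $h$ are both
divided by $\epsilon_1$. When (C 2) holds, we can therefore suppose that
\begin{equation}\label{normal}
g\equiv h\equiv1\pmod\q .
\end{equation}
In that case $\pi^{-1}(g-1)$ is non-scalar modulo $\p$, for every $\p$ and
every generator $\pi$ of $\q R_\p$.

\begin{prop}\label{dvr}
Let $O$ be a discrete valuation ring. A non-scalar element of $\GL_n(O)$ has a
Gauss decomposition with a given diagonal if and only if {\rm (C 1)} and
{\rm (C 2)} hold over $O$.
\end{prop}

\pf We use the same notation over $O$. If $lhu$ is congruent to a scalar
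$\lambda$ modulo $\q$, then $hu\equiv\lambda l^{-1}$. Hence
$l\equiv u\equiv1$ and $h\equiv\lambda$. This shows that (C 2) is necessary,
and (C 1) clearly is.

Conversely, assume (C 1) and (\ref{normal}). Choose $w\in O^n$ such that $w$
and $\pi^{-1}(g-1)w$ are linearly independent modulo the maximal ideal. Then
$W=Ow$ is admissible. As $O$ is local, admissibility implies that $B(g,W)$
contains a full form. By Lemmas \ref{step} and \ref{two lines}, there is a
pivot of value $\epsilon_1$ such that either $V'=W$, or $W$ is admissible for
the reduction. Repeating this, we obtain a chain with values
$\epsilon_1,\dots,\epsilon_{n-1}$ ending at $W$. By (C 1) and (\ref{block}),
its last reduction is multiplication by $\epsilon_n$. Now apply Lemma
\ref{chain}. \qed

\medskip
Applying this at every prime, we get:

\begin{theo}\label{local}
The matrix $g$ has a Gauss decomposition with diagonal $h$ over $R_\p$ for all
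$\p$ if and only if {\rm (C 1)} and {\rm (C 2)} hold.
\end{theo}

\section{The obstruction}

Let $\aid$ be a non-zero ideal of $R$, and let $n\geqslant3$. We write
$\GL_n(R,\aid)$ and $\SL_n(R,\aid)$ for the principal congruence subgroups.
Let $\E_n(R,\aid)$ be the normal subgroup of $\SL_n(R)$ generated by the
elementary matrices $e_{ij}(x)$ with $x\in\aid$; it is normal in $\GL_n(R)$.
For a free module $W$, the groups $\SL(W,\aid)$ and $\E(W,\aid)$ are defined
by choosing a basis.

A matrix $a\in\GL_n(R,\aid)$ has a class $[a]$ in the abelian group
${\rm K}_1(R,\aid)$. This class is invariant under conjugation by $\GL_n(R)$,
and multiplicative with respect to products and block sums. The classes of
determinant $1$ form the subgroup $\SK(R,\aid)$. Let $m$ be the number of
roots of unity of $K$.

\begin{theo}[Bass, Milnor and Serre]\label{BMS}
For $n\geqslant3$ we have $\SK(R,\aid)=\SL_n(R,\aid)/\E_n(R,\aid)$. If
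$\aid\subset\mathfrak b$, the natural map
$\SK(R,\aid)\to\SK(R,\mathfrak b)$ is surjective. Moreover:

\smallskip
{\rm (a)} If $R$ is not totally imaginary, then $\SK(R,\aid)$ is trivial.

\smallskip
{\rm (b)} If $R$ is totally imaginary, then $\SK(R,\aid)$ is cyclic of order
dividing $m$. It has order $m$ if $\aid\subset m^2R$, and it is trivial if
$\aid$ is prime to $m$.
\end{theo}

\pf See \cite{BMS}, Theorem 3.6 and Corollary 4.3, where the group in (b) is
computed by means of power residue symbols. \qed

\begin{defn}
Suppose that (C 1) and (C 2) hold. The {\it obstruction} attached to $g$ and
$h$ is
$$\rho(g,h)=[gh^{-1}]\in\SK(R,\q).$$
\end{defn}

\begin{prop}\label{necessary}
If $g$ has a Gauss decomposition with diagonal $h$ over $R$, then {\rm (C 1)}
and {\rm (C 2)} hold, and $\rho(g,h)=1$.
\end{prop}

\pf The two conditions hold by Theorem \ref{local}, so we may assume
(\ref{normal}). If $g$ is conjugate to $lhu$, then $l\equiv u\equiv1\pmod\q$,
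as in the proof of Proposition \ref{dvr}. Hence $[g]=[l][h][u]=[h]$. \qed

\section{Primitive values}

An element of a finitely generated projective $R$-module $N'$ is
{\it primitive} if it lies in $\p N'$ for no prime $\p$. The next lemma is a
standard form of the Chinese remainder theorem in codimension two. We include
the short proof.

\begin{lemma}\label{sieve}
Let $F:N\to N'$ be a polynomial map, defined over $R$, between finitely
generated projective modules. Suppose that

\smallskip
{\rm (i)} the zero set $Z$ of $F$ in $N\otimes\overline K$ is empty or has
codimension at least $2$;

\smallskip
{\rm (ii)} for every $\p$ there is $x_\p\in N$ with $F(x_\p)\notin\p N'$.

\smallskip\noindent
Let $P$ be a finite set of primes. Then the $x\in N$ such that $F(x)$ is
primitive and $x\equiv x_\p\pmod\p$ for $\p\in P$ are Zariski dense.
\end{lemma}

\pf Every congruence class in $N$ is Zariski dense. Given a non-empty open set
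$\Omega$, choose $x_0\in N\cap\Omega$ satisfying the congruences at $P$, with
$F(x_0)\neq0$. The set $P'$ of primes with $F(x_0)\in\p N'$ is finite. By (i),
the lines joining $x_0$ to the points of $Z$ lie in a proper closed subset.
Choose $x_1\in N$ outside this subset, with $x_1\equiv x_\p\pmod\p$ for
$\p\in P\cup P'$.

Set $x_t=x_0+t(x_1-x_0)$. The coordinates of $F(x_t)$ are polynomials in $t$
with no common zero in $\overline K$. Hence they have no common zero modulo
$\p$, except for finitely many $\p$. At each exceptional prime, impose
$t\equiv1$ if $\p\in P'$, and $t\equiv0$ otherwise. Then $F(x_t)$ is
primitive and $x_t$ satisfies the congruences at $P$. Finally,
$x_t\in\Omega$ for all but finitely many of these $t\in R$. \qed

\section{Transvections and bounded generation}

Apart from Theorem \ref{BMS}, the only arithmetic input is the following
result. It matters that the bound is independent of the ideal.

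\begin{theo}[Carter, Keller and Paige]\label{CKP}
There is an integer $r_0$, depending only on $[K:\Q]$, with the following
property. For every ideal $\aid$ of $R$, each element of $\E_3(R,\aid)$ is a
product of at most $r_0$ conjugates, under $\SL_3(R)$, of matrices $e_{ij}(x)$
with $x\in\aid$.
\end{theo}

\pf See \cite{Mo}, Corollary 3.13. \qed

\medskip
We set
$$r=30\,r_0\qquad\text{and}\qquad n_0=3r+7.$$
The computation in the next lemma goes back to Suslin \cite{Su}; compare Tits
\cite{T}.

\begin{lemma}\label{thirty}
Let $c\in R$ be non-zero. Each element of $\E_3(R,c^2R)$ is a product of at
most $r$ matrices $e_{ij}(x)$ with $x\in cR$.
\end{lemma}

\pf By Theorem \ref{CKP}, it is enough to write a conjugate of $e_{ij}(z)$,
with $z\in c^2R$, as a product of $30$ such matrices. This conjugate is
$1+z\,v\otimes\xi$, where $\xi(v)=0$ and $\eta(v)=1$ for some linear form
$\eta$. Let $f_1,f_2,f_3$ be the standard basis. Then
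$$\xi=\sum_{k<l}(\xi_k\eta_l-\xi_l\eta_k)\,\zeta_{kl},\qquad
\zeta_{kl}=v_lf_k^*-v_kf_l^* .$$
Each $\zeta_{kl}$ vanishes on $v$. Our matrix is therefore a product of three
matrices of the form $1+c^2y\,v\otimes\zeta$, with $y\in R$ and
$\zeta=\zeta_{kl}$.

Let $s$ be the index different from $k$ and $l$, and write $v=v'+v_sf_s$.
Since $\zeta(v')=\zeta(f_s)=f_s^*(v')=0$, we have
$$1+c^2y\,v\otimes\zeta=
[\,1+c\,v'\otimes f_s^*,\ 1+cy\,f_s\otimes\zeta\,]\cdot
(1+c^2yv_s\,f_s\otimes\zeta),$$
where $[A,B]=ABA^{-1}B^{-1}$. Each of the five factors on the right is a
product of two elementary matrices with parameters in $cR$. \qed

\medskip
Let $W$ be free of rank $3$, and let $\beta_1,\beta_2,\beta_3\in W^*$ be
linearly independent. Define $\beta_j$ for all $j\geqslant1$ by
$\beta_{j+3}=\beta_j$. Let $f_1,f_2,f_3\in W\otimes K$ be the basis dual to
$\beta_1,\beta_2,\beta_3$, and let $W_0$ be the $R$-module it generates. Then
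$W\subset W_0$. Choose $c\in R$, $c\neq0$, with $cW_0\subset W$, and set
\begin{equation}\label{Gamma}
\Gamma=\E(W_0,c^2R).
\end{equation}

\begin{prop}\label{cover}
The group $\Gamma$ is a subgroup of finite index of $\SL(W)$, and
$$\Gamma\subset T(\beta_{3r})\cdots T(\beta_2)\,T(\beta_1).$$
Moreover, $\Gamma$ contains $\E(W,\aid)$ for some non-zero ideal $\aid$.
\end{prop}

\pf In the basis $f_1,f_2,f_3$, the matrix $e_{ij}(x)$ with $x\in cR$ is
$1+xf_i\otimes\beta_j$. It belongs to $T(\beta_j)$, because $xf_i\in W$. Each
of $\beta_1,\beta_2,\beta_3$ occurs among any three consecutive $\beta_j$, so
Lemma \ref{thirty} gives the inclusion. In particular $\Gamma\subset\SL(W)$.

By Theorem \ref{BMS}, $\Gamma$ has finite index in $\SL(W_0)$, which is
commensurable with $\SL(W)$. Hence $\Gamma$ contains a normal subgroup of
$\SL(W)$ of some finite index $N$. This subgroup contains all $N$-th powers,
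and so it contains $\E(W,NR)$. \qed

\section{Construction of a chain}\label{construction}

\begin{lemma}\label{transversal}
Let $k$ be a field and $n\geqslant7$. Let $g$ be an endomorphism of $k^n$ with
$\rk(g-\mu)\geqslant3$ for all $\mu\in k$. Then there is a subspace $W$ of
dimension $3$ with $\dim(W+gW)=6$.
\end{lemma}

\pf Suppose first that some $X=g-\mu$ has rank at most $4$. A vector space is
not the union of two proper subspaces. We can therefore choose $w_1,w_2,w_3$
successively, with $w_i$ outside
$${\rm Ker}(X)+\langle w_1,\dots,w_{i-1}\rangle\qquad\text{and}\qquad
{\rm Im}(X)+\langle w_1,\dots,w_{i-1}\rangle .$$
Let $W$ be their span. Then $XW$ has dimension $3$ and meets $W$ trivially, as
required.

Suppose now that every $g-\mu$ has rank at least $5$. Let $W$ be a subspace of
dimension $j\leqslant2$ such that $Z=W+gW$ has dimension $2j$. It is enough to
find $v$ such that $v$ and $gv$ are independent modulo $Z$. If there is none,
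then $gv\equiv\mu(v)v\pmod Z$ for all $v\notin Z$. Considering $v+v'$, we see
that $\mu(v)=\mu(v')$ when $v$ and $v'$ are independent modulo $Z$. Hence
$\mu(v)$ is a constant $\mu$. The image of $g-\mu$ then lies in $Z$, a
contradiction. \qed

\medskip
For the rest of this section, suppose that $n\geqslant n_0$, that
$\delta(g)\geqslant3$, and that (\ref{normal}) holds. Set $V=R^n$. Let $P$ be
a finite set of primes, possibly empty, such that the reduction of $g$ modulo
each $\p\in P$ satisfies the hypothesis of Lemma \ref{transversal}. The primes
of $P$ do not divide $\q$.

\begin{prop}\label{start}
There is an admissible summand $W\subset V$ of rank $3$ such that $B(g,W)$
contains three linearly independent full forms $\beta_1,\beta_2,\beta_3$. They
can be chosen independent modulo every $\p\in P$.
\end{prop}

\pf We apply Lemma \ref{sieve} to the map $V^3\to\q\cdot\bigwedge^4V$ given by
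$$F(w_1,w_2,w_3)=w_1\wedge w_2\wedge w_3\wedge(g-1)w_1 .$$
It vanishes only if $w_1$ lies in an eigenspace of $g$, or if $w_2$ and $w_3$
are dependent modulo the plane $\langle w_1,gw_1\rangle$. An eigenvalue whose
eigenspace has dimension $>n/2$ belongs to $K$, so all the eigenspaces have
codimension at least $3$. The second condition has codimension $n-3$. This
gives (i). Hypothesis (ii) holds because $\pi^{-1}(g-1)$ is non-scalar modulo
$\p$.

By Lemma \ref{transversal}, the linear independence of the six vectors $w_i$,
$gw_i$ is a non-empty open condition, and it can also be achieved modulo each
$\p\in P$. Hence there is a triple for which $F$ is primitive, and for which
the six vectors are independent over $K$ and modulo the primes of $P$.

As $F$ is primitive, so is $w_1\wedge w_2\wedge w_3$. Thus the $w_i$ form a
basis of a direct summand $W$. For the same reason $\pi^{-1}Y^+(w_1)$ is
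non-zero modulo every $\p$, so $W$ is admissible. The map $Y^+$ has rank $3$,
over $K$ and modulo the primes of $P$.

Now consider the linear map
\begin{equation}\label{rows}
M^*\to{\rm Hom}(W,\q),\qquad\varphi\mapsto\varphi\circ Y^+ .
\end{equation}
It has rank $3$, it is non-zero modulo every prime, and it is surjective
modulo the primes of $P$. Its primitive values are the full forms in $B(g,W)$.
Three applications of Lemma \ref{sieve} give $\beta_1,\beta_2,\beta_3$. \qed

\begin{prop}\label{build}
With $W$ and the $\beta_j$ as above, $g$ has a chain with values
$\epsilon_1,\dots,\epsilon_{n-3}$, ending at $W$, such that

\smallskip
{\rm (a)} $b_j|_W=\beta_j$ for $1\leqslant j\leqslant3r$;

\smallskip
{\rm (b)} $b_j|_W$ is full for all $j$.
\end{prop}

\pf Each pivot is given by Lemma \ref{step}, so we have to choose $\varphi$
and $x$. At each step, the symbols $g$, $M$, $Y^\pm$ refer to the current
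reduction, and $d=\rk(M)$. At the $j$-th step we have $d=n-2-j$.

\medskip
{\it The first $3r$ steps.} Here $d\geqslant5$. We arrange that $B(g,W)$ does
not change. Then $W$ stays admissible, $Y^\pm$ keep rank $3$, and at the
$j$-th step we can choose $\varphi$ with $\varphi\circ Y^+=\beta_j$.

Let $H=M\cap K\,Y^-(W)$, a direct summand of $M$ of rank $3$. The solutions of
$\varphi(x)=1$ form an affine space of dimension $d-1\geqslant4$. It meets
$H\otimes\overline K$ in dimension at most $2$. Modulo any $\p$ it spans
$M/\p M$, so it is not contained in $H/\p H$. By Lemma \ref{sieve}, there is a
solution $x$ whose image in $M/H$ is primitive.

The projection along $x$ then maps $H$ isomorphically onto a direct summand of
$M'$. By Lemma \ref{step} (c), the $3\times3$ minors of $Y'^-$ and of $Y^-$
generate the same ideal. By Lemma \ref{minors}, the same is true of $Y'^+$ and
$Y^+$. But the norm of this ideal is the index of $B(g,W)$ in $W^*$, and
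likewise for $g'$. The inclusion $B(g',W)\subset B(g,W)$ of Lemma \ref{step}
(b) is therefore an equality.

\medskip
{\it The remaining steps.} Now we only arrange that $W$ stays admissible and
that $Y^\pm$ have rank $\min(3,d)$.

Suppose that $d\geqslant2$. The map (\ref{rows}) has rank at least $2$ and is
non-zero modulo every prime. By Lemma \ref{sieve}, there is $\varphi$ such that
$\varphi\circ Y^+$ is full. For all but finitely many $\p$ we have
$\dim(J_\p)\geqslant2$, and then (\ref{line}) holds for every $x$. At the other
primes, (\ref{line}) is ensured by a congruence condition on the solution $x$
of $\varphi(x)=1$, by Lemma \ref{two lines}. If $d\geqslant4$, we also ask that
$x\notin K\,Y^-(W)$; this is possible, as congruence classes are Zariski
dense. Then $W$ is admissible for $g'$, and $Y'^-$ has rank $\min(3,d-1)$.

Finally, if $d=1$, take for $\varphi$ a generator of $M^*$. The form
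$\varphi\circ Y^+$ is full because $W$ is admissible, and the chain ends at
$W$. \qed

\section{The global problem}

\begin{theo}\label{main}
Let $n\geqslant n_0$. Let $g\in\GL_n(R)$ have level $\q$, with
$\delta(g)\geqslant3$, and let $h\in\GL_n(R)$ be diagonal. Suppose that one of
the following holds:

\smallskip
{\rm (a)} $R$ is not totally imaginary.

\smallskip
{\rm (b)} $R$ is totally imaginary, and $\q\subset m^2R$.

\smallskip
{\rm (c)} $R$ is totally imaginary, and modulo each prime dividing $m$, the
matrices $g-\mu$ with $\mu\in R$ all have rank at least $3$.

\smallskip\noindent
Then $g$ has a Gauss decomposition with diagonal $h$ over $R$ if and only if
{\rm (C 1)} and {\rm (C 2)} hold and $\rho(g,h)=1$. In cases {\rm (a)} and
{\rm (c)}, the last condition is automatic.
\end{theo}

\pf The conditions are necessary by Proposition \ref{necessary}. In cases (a)
and (c) the group $\SK(R,\q)$ is trivial by Theorem \ref{BMS}; note that $\q$
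is prime to $m$ in case (c).

Conversely, suppose that the conditions hold, and assume (\ref{normal}). Let
$P$ be the set of primes dividing $m$ in case (c), and let $P$ be empty
otherwise. Take $W$ and the $\beta_j$ as in Proposition \ref{start}, and a
chain as in Proposition \ref{build}. Let $a\in\GL(W)$ be its last reduction.
Set
$$b=b_{n-3}|_W,\qquad h'={\rm diag}(\epsilon_{n-2},\epsilon_{n-1},\epsilon_n).$$
By (\ref{block}) and our hypotheses, we have
\begin{equation}\label{invariants}
a\equiv1\pmod\q,\qquad\det(a)=\det(h'),\qquad
[a]=[h']\ \text{in}\ {\rm K}_1(R,\q).
\end{equation}
Let $\Gamma$ be the group (\ref{Gamma}). As the $\beta_j$ are independent
modulo the primes of $P$, we can take $c$ prime to $P$.

\medskip
{\it Choice of a modulus.} We claim that there is a non-zero ideal
$\aid\subset\q$ such that $\Gamma$ contains every element of $\SL(W,\aid)$
whose class in $\SK(R,\q)$ is trivial.

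In cases (a) and (b), take $\aid\subset\q$ with $\E(W,\aid)\subset\Gamma$, by
Proposition \ref{cover}. By Theorem \ref{BMS}, the map
$\SK(R,\aid)\to\SK(R,\q)$ is a surjection between groups of the same order,
hence it is injective. The claim follows. In case (c), the group
$\SK(R,c^2R)$ is trivial, so $\Gamma=\SL(W_0,c^2R)$. This group contains
$\SL(W,c^3R)$, and we take $\aid=c^3\q$.

\medskip
{\it The congruence.} The form $b$ is full, and its kernel is a direct summand
of $W$ of rank $2$. For $w\in{\rm Ker}(b)$, set $\tau=1+w\otimes b$. If $\pi$
generates $\q R_\p$, then
$$\pi^{-1}(a\tau-1)=\pi^{-1}(a-1)+aw\otimes\pi^{-1}b .$$
For each $\p$ dividing $\aid$, choose $w\not\equiv0\pmod\p$ if $\pi^{-1}(a-1)$
is scalar modulo $\p$, and $w\equiv0\pmod\p$ otherwise. In the first case the
last term has rank one modulo $\p$. In both cases the sum is non-scalar modulo
$\p$. Thus $a\tau$ has level $\q R_\p$ over $R_\p$.

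By (\ref{invariants}) and Proposition \ref{dvr}, $a\tau$ has a Gauss
decomposition with diagonal $h'$ over $R_\p$, for each $\p$ dividing $\aid$.
After scaling a basis vector, the changes of basis have determinant $1$. The
map $\SL_3(R)\to\SL_3(R/\aid)$ is surjective. Hence there are a basis of $W$,
and lower and upper unitriangular matrices $l$, $u$ over $R$, such that
$$a\tau\equiv lh'u\pmod\aid .$$
Reducing modulo $\q$, we see that $l\equiv u\equiv1\pmod\q$.

\medskip
{\it Conclusion.} Set $\gamma=(a\tau)^{-1}lh'u$. By (\ref{invariants}), it
lies in $\SL(W,\aid)$. Its class in $\SK(R,\q)$ is $[\tau]^{-1}$. This class is
trivial: by Proposition \ref{transfer}, $a\tau$ is also the last reduction of a
chain with the same values, so $[a\tau]=[a]$ by (\ref{block}). Therefore
$\gamma\in\Gamma$.

By Proposition \ref{cover} and Proposition \ref{build} (a), we can write
$\gamma=\tau_{3r}\cdots\tau_1$ with $\tau_j\in T(b_j|_W)$. Note that
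$n-3>3r$. Set $\tau_{n-3}=\tau$, and $\tau_j=1$ for $3r<j<n-3$. Proposition
\ref{transfer} gives a chain of $g$ with values
$\epsilon_1,\dots,\epsilon_{n-3}$ and last reduction
$$a\tau\gamma=lh'u .$$
By Lemma \ref{chain}, $g$ has a Gauss decomposition with diagonal $h$. \qed

\section{Counter-examples}

The first example shows that the hypothesis $\delta(g)\geqslant3$ is needed.

\begin{example}\label{rank two}
Let $R=\Z$, let $n\geqslant3$, and set $g=a\oplus1_{n-2}$, where
$$a=\begin{pmatrix}2&1\\1&1\end{pmatrix}^{12}
=\begin{pmatrix}75025&46368\\46368&28657\end{pmatrix}\equiv1\pmod6 .$$
One diagonal entry of $g$ is $1$, so $g$ is congruent to $1$ modulo its level.
By Theorem \ref{local}, $g$ has a Gauss decomposition with diagonal $1$ over
every $\Z_p$. We show that it has none over $\Z$.

Write $g=1+\kappa\sigma$, where $\sigma:V\to\Z^2$ is the projection on the
first two coordinates and $\kappa:\Z^2\to6V$ is given by $a-1$. Then
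$1+\sigma\kappa=a$ and $\sigma g=a\sigma$. Let $(e,\varphi)$ be a pivot of
value $1$. By (\ref{formula}), we have $g'=1+\kappa'\sigma'$, where
$\sigma'=\sigma|_{V'}$ and where $\kappa'=(1-ge\otimes\varphi)\kappa$ takes
values in $6V'$. Moreover,
$$1+\sigma'\kappa'=a\,(1-\sigma e\otimes\varphi\kappa),\qquad
\varphi\kappa(\sigma e)=\varphi(ge-e)=0 .$$
So each reduction multiplies $1+\sigma\kappa$ by a unipotent element of
$\SL_2(\Z)$ congruent to $1$ modulo $6$. If $g$ had a Gauss decomposition with
diagonal $1$, it would have a chain with values $1$ ending at the zero module.
Then $a$ would be a product of such unipotent elements.

Let $s=e_{12}(1)$ and $t=e_{21}(-1)$. The group $\SL_2(\Z)$ has the
presentation $sts=tst$, $(sts)^4=1$. Let $\zeta=e^{i\pi/3}$. There is therefore
a homomorphism $\theta$ from $\SL_2(\Z)$ to the affine group of $\bf C$ with
$$\theta(s)(z)=\zeta z,\qquad\theta(t)(z)=\zeta z+1 .$$
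A unipotent element congruent to $1$ modulo $6$ is conjugate to a power of
$s^6$, so it lies in the kernel of $\theta$. But $a=(st^{-1})^{12}$ is sent to
the translation $z\mapsto z-12$, a contradiction.
\end{example}

The second example shows that the obstruction $\rho$ does occur.

\begin{example}
Let $R$ be totally imaginary, and let $\q=m^2R$. By Theorem \ref{BMS}, there is
$a\in\SL_3(R,\q)$ with $[a]\neq1$. Let $t=e_{12}(m^2)\in\SL_2(R)$, let
$n\geqslant9$, and set
$$g=a\oplus t\oplus t\oplus t\oplus1_{n-9}.$$
Then $g$ has level $\q$, and $\delta(g)\geqslant3$. It has a Gauss
decomposition with diagonal $1$ over every $R_\p$. It has none over $R$, since
$\rho(g,1)=[a]$.
\end{example}

\section{Unipotent matrices and involutions}\label{applications}

In this section $n\geqslant n_0$. We begin with the integral form of Sourour's
theorem on eigenvalues.

\begin{coro}
Suppose that $R$ is not totally imaginary. Let $g\in\GL_n(R)$ be non-scalar
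modulo every prime, with $\delta(g)\geqslant3$. Let
$\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$ be units with
$\prod\lambda_i\mu_i=\det(g)$. Then $g=xy$, where $x,y\in\GL_n(R)$ have
eigenvalues $(\lambda_i)$ and $(\mu_i)$ respectively.
\end{coro}

\pf The level is $R$, so Theorem \ref{main} applies with
$\epsilon_i=\lambda_i\mu_i$. In a suitable basis, take
$x=l\,{\rm diag}(\lambda_i)$ and $y={\rm diag}(\mu_i)\,u$. \qed

\begin{coro}
Let $g\in\SL_n(\Z)$ have level $q\Z$, with $\delta(g)\geqslant3$. If
$g\equiv1\pmod q$, then $g$ is a product of two unipotent elements of
$\SL_n(\Z)$. The converse holds if $q$ is prime to $n$.
\end{coro}

\pf The first assertion is Theorem \ref{main} with $h=1$. For the second,
suppose that $g=xy\equiv\lambda\pmod q$, with $x$ and $y$ unipotent. Taking
traces in $x\equiv\lambda y^{-1}$ gives $n\equiv\lambda n\pmod q$. \qed

\medskip
An {\it involution} is a matrix whose square is $1$. We call $v\in\Z^n$ a
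{\it cyclic vector} of $x\in\GL_n(\Z)$ if $v,xv,\dots,x^{n-1}v$ is a basis of
$\Z^n$. In that case $xv$ is also a cyclic vector of $x$, and $v$ is a cyclic
vector of every invertible matrix of the form $x+v\otimes\xi$. The following
facts on companion matrices are classical; compare \cite{GHR}.

\begin{lemma}\label{companion}
Let $v$ be a cyclic vector of $x\in\GL_n(\Z)$. There is an involution
$t=1+v\otimes\xi$ such that $xt$ is a product of two involutions.
\end{lemma}

\pf Let $f$ be the characteristic polynomial of $x$. The adjugate of $X-x$ is
$\sum_{j<n}p_j(x)X^j$, where $p_j$ is monic of degree $n-1-j$. For
$t=1+v\otimes\xi$, the characteristic polynomial of $xt=x+xv\otimes\xi$ is
$$f(X)-\sum_{j<n}\xi\big(p_j(x)xv\big)X^j .$$
The vectors $p_j(x)xv$ form a basis. Hence, for either sign $\nu=\pm1$, we can
choose $\xi$ so that this polynomial is $X^n-\nu$. Choose the sign for which
$\det(t)=-1$. Then $\xi(v)=-2$, so $t^2=1$.

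The vector $xv$ is cyclic for $xt$. Thus $xt$ is conjugate to multiplication
by $X$ on $\Z[X]/(X^n-\nu)$. Let $\iota$ be the automorphism of this ring
sending $X$ to $X^{-1}$. Then $X\iota$ and $\iota$ are involutions, and their
product is multiplication by $X$. \qed

\begin{coro}
Every element of $\GL_n(\Z)$ is a product of six involutions. Five suffice for
a matrix that has a Gauss decomposition.
\end{coro}

\pf Suppose first that $g=lhu$ in a basis $e_1,\dots,e_n$. Let $z$ be the
permutation matrix with $ze_{i+1}=e_i$ and $ze_1=e_n$. Set $x=lz$ and
$y=z^{-1}hu$, so that $g=xy$. We have $xe_1=e_n$ and, for $1\leqslant i<n$,
$$xe_{i+1}\in e_i+\langle e_{i+1},\dots,e_n\rangle,\qquad
ye_i\in\pm e_{i+1}+\langle e_1,\dots,e_i\rangle .$$
Hence $e_1$ is a cyclic vector of both $x$ and $y$. Let $t=1+e_1\otimes\xi$ be
given by Lemma \ref{companion} for $x$. Then $e_1$ is also a cyclic vector of
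$ty=y+e_1\otimes(\xi\circ y)$. Let $t'$ be given by the same lemma for $ty$. We
obtain
$$g=(xt)\,(tyt')\,t',$$
a product of $2+2+1$ involutions.

Now let $g$ be arbitrary, and let $W\subset\Z^n$ be a direct summand of rank
$3$. Write $\Z^n=V_0\oplus V_1\oplus V_2$, where $V_0$ and $V_1$ have rank $6$
and $W+gW\subset V_0$. Let $s$ be an involution that exchanges $V_0$ and $V_1$
and fixes $V_2$. Then $W\oplus sgW$ is a direct summand of rank $6$. It follows
that $sg$ is non-scalar modulo every prime, and that $\delta(sg)\geqslant3$. By
Theorem \ref{main}, $sg$ has a Gauss decomposition with diagonal
$(1,\dots,1,\det(sg))$. So $sg$ is a product of five involutions, and $g$ is a
product of six. \qed

\begin{remark}
Three involutions do not suffice. Let $p\equiv1\pmod n$ be a prime, and let
$g\in\SL_n(\Z)$ reduce modulo $p$ to a scalar $\lambda$ of order $n$. If
$g=s_1s_2s_3$, then $\lambda s_3$ is conjugate modulo $p$ to its inverse
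$\lambda^{-1}s_3$, which forces $\lambda^4=1$. Thus for $n\geqslant n_0$ the
optimal number is $4$, $5$ or $6$. We do not know which.
\end{remark}

\end{document}
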